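\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\res}{\operatorname{res}}
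\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ul}{\underline}
\newcommand{\quism}{\xrightarrow{\simeq}}
\newcommand{\leftquism}{\xleftarrow{\simeq}}

\begin{document}

\title[Multiplicative models for configuration spaces]{A multiplicative model for configuration spaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a simply-connected closed triangulable manifold of dimension $m$. Lambrechts and Stanley attached a commutative differential graded algebra $F(A,k)$ to a Poincar\'e duality model $A$ of $M$. They showed that in characteristic zero it is an equivariant DG-module model of the configuration space $F(M,k)$.

We prove that over any field of characteristic $p>m$ there is one algebra $A$ such that $F(A,k)$ is a DG-module model of $F(M,k)$ for every $k$. The equivalences respect, up to homotopy, the products, the symmetric group actions and the maps forgetting points. In particular $F(A,k)$ computes the mod $p$ cohomology ring of $F(M,k)$ with its $\Sigma_k$-action. Strict equivariance holds exactly for the subgroups of order prime to $p$.
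\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

In this introduction $M$ is a triangulable manifold of dimension $m\geq2$, closed and simply-connected. We are interested in the cochains on the spaces of ordered configurations
\[
F(M,k)=\{(x_1,\dots,x_k)\in M^k: \text{the $x_i$ are pairwise distinct}\}.
\]
Lambrechts and Stanley \cite{LS:conf} start from a commutative differential graded algebra (CDGA) $A$ which models $M$ and satisfies Poincar\'e duality. They adjoin to $A^{\otimes k}$ generators $g_{ij}$ bounding the diagonal classes, impose the Arnold and symmetry relations, and obtain a finite dimensional CDGA $F(A,k)$. Their main theorem \cite[Theorem 10.1]{LS:conf} says that in characteristic zero $F(A,k)$ is a $\Sigma_k$-equivariant DG-module model of $F(M,k)$. It makes no assertion about products.

Products are by now well studied in characteristic zero. The algebra $F(A,k)$ is a rational CDGA model for smooth projective varieties \cite{FM,Kriz} (see also \cite{Totaro}), and for $k=2$ when $M$ is $2$-connected \cite{LS:two} or even dimensional \cite{CB}. Idrissi \cite{Idrissi} proved that it is a real CDGA model for all smooth $M$. Campos and Willwacher \cite{CW} built real graph models, and Willwacher \cite{Willwacher} built rational ones for parallelized manifolds.

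Much less is known in characteristic $p$. Petersen \cite{Petersen} computes the homology groups of $F(M,k)$ with any coefficients from a twisted commutative algebra of cochains. This records cochain operations of every arity, and he observes that over a general ring a strictly commutative model will hardly ever exist. Cirici and Horel \cite{CH} prove that the Kriz--Totaro algebra determines the tame homotopy type of $F(M,k)$ for varieties of Tate type. At a fixed prime this controls a bounded range of degrees, so that $p$ has to grow with $k$.

We show that a bound on $p$ in terms of $m$ alone is enough, for the module structure, the product and the symmetric group action together. Our main result (Theorem \ref{T:main}) is as follows.

\emph{Let $\Bk$ be a field of characteristic $0$ or $p>m$. There are a Poincar\'e duality CDGA $A$ and quasi-isomorphisms of differential graded algebras $A\leftquism R\quism C^*(M;\Bk)$ such that, for every $k$,
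\[
F(A,k)\cong C^*(F(M,k);\Bk)
\]
in the derived category of $R^{\otimes k}$-modules. These isomorphisms respect the products, the actions of $\Sigma_k$ and the maps forgetting points. Hence
\[
H^*(F(M,k);\Bk)\cong H(F(A,k))
\]
as algebras over $H^*(M;\Bk)^{\otimes k}$ with $\Sigma_k$-action. For a subgroup $G\subset\Sigma_k$, the two DG-modules are connected by strictly $G$-equivariant quasi-isomorphisms if and only if $|G|$ is invertible in $\Bk$.}

In characteristic zero the last assertion gives back the theorem of Lambrechts and Stanley. Simple connectivity can be weakened to orientability and $H^1(M;\Bk)=0$. For an $r$-connected manifold it suffices that $p$ be odd and $rp>m$. The products are compared in the derived category: we do not claim an equivalence of differential graded algebras.

Let us indicate why the bound does not depend on $k$. In characteristic $p$ the cochains on $M$ are not equivalent to a CDGA as an $E_\infty$-algebra. But the tensor product on a derived category sees only the first few commutativity homotopies, a principle made precise by Mandell \cite{Mandell}. For $p>m$ these homotopies can be strictified. This is a variant of Anick's theorem \cite{Anick}, and we prove it with truncated filtered algebras, a device also used in \cite{CH}. The main new point is that $C^*(F(M,k))$ has a presentation as a commutative monoid \emph{in the derived category}. The generators involve two points, the relations involve three, and the relations are determined by the generators. Everything is thus reduced to $k=2$.

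For two points there is a single obstruction, which lies in $H^{m-2}(M;\Bk)$. Rationally it was found by Cordova Bulens \cite{CB}, and as in his work it vanishes by symmetry when $m$ is even. For odd $m$ we show that it vanishes by computing the Euler characteristic as a trace. The idea of comparing geometric and trace-theoretic lifts of the Euler characteristic comes from Naef and Safronov \cite{NS}. We give a direct proof of the case we need.

The paper is organized as follows. Section \ref{S:notation} fixes notation. Section \ref{S:FAk} lists three properties shared by $F(A,k)$ and $C^*(F(M,k))$. In Section \ref{S:coherent} we construct the algebra $A$. Section \ref{S:presentation} contains the presentation and the reduction to two points. Section \ref{S:trace}, needed only for odd $m$, contains the trace computation. The main theorem is proved in Section \ref{S:main}, and Section \ref{S:last} discusses examples and the hypothesis on $p$.

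\section{Notation}\label{S:notation}

The ground field $\Bk$ has characteristic $p\neq2$, possibly $p=0$. From now on $M$ is a closed connected oriented triangulable manifold of dimension $m\geq2$. A graded algebra $H$ is \emph{$r$-connected} if $H^0=\Bk$ and $H^i=0$ for all other $i\leq r$. As in \cite{LS:conf}, differentials raise the degree, $(s^nX)^i=X^{i+n}$, and $\#X$ is the linear dual. We put $\ul k=\{1,\dots,k\}$.

For $E_\infty$-algebras, their modules and their mapping spaces we refer to \cite{Lurie}. CDGAs and cochain algebras $C^*(X)=C^*(X;\Bk)$ are $E_\infty$-algebras. For a finite set $S$ we identify $C^*(M)^{\otimes S}$ with $C^*(M^S)$ by the K\"unneth equivalence.

Let $B$ be an $E_\infty$-algebra. We write $\DD(S)=\DD_B(S)$ for the derived category of $B^{\otimes S}$-modules, and $[X,Y]$ for its groups of morphisms. This is an ordinary triangulated category. It is symmetric monoidal for the derived tensor product over $B^{\otimes S}$, written $\otimes$, with unit $\one$. A \emph{monoid} always means a commutative monoid in such a category, and its unit is denoted by $\eta$.

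A map $f\colon S\to S'$ induces an extension of scalars $f_!\colon\DD(S)\to\DD(S')$, which is symmetric monoidal. Its right adjoint $f^*$ is restriction of scalars. We omit $f_!$ from the notation when $f$ is an inclusion.

An \emph{edge} is a two-element subset $e=\{i,j\}$ of $S$. With $f\colon S\to S/e$ the quotient map, put
\[
E_e=f^*\one,\qquad U_e=s^{-m}E_e,\qquad V_e=s^{1-m}E_e .
\]
The subscript is dropped when $S=e=\ul2$. If $n\notin S$, $i\in S$, and $f\colon S\cup\{n\}\to S$ is the retraction sending $n$ to $i$, the projection formula gives
\begin{equation}\label{E:proj}
X\otimes E_{in}\cong f^*X\qquad\text{for }X\in\DD(S).
\end{equation}
In particular $E_{13}\otimes E_{23}\cong E_{12}\otimes E_{13}$, both sides being $B$.

For modules $X$ and $Y$ equipped with maps from $\one$, we denote the homotopy pushout by $X\vee Y$ and the cones by $X/\one$ and $Y/\one$. There is an exact triangle
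\begin{equation}\label{E:wedge}
X\vee Y\longrightarrow X\otimes Y\longrightarrow (X/\one)\otimes(Y/\one).
\end{equation}

\section{The CDGA $F(A,k)$ and the cochains on $F(M,k)$}\label{S:FAk}

A \emph{Poincar\'e duality CDGA} of dimension $m$ is a finite dimensional non-negatively graded CDGA $A$, with $A^0=\Bk$, together with a chain map $\int\colon A\to s^{-m}\Bk$ such that the pairing $\int ab$ is perfect. Its diagonal class is $\Delta=\sum(-1)^{\deg a_\lambda}a_\lambda\otimes a_\lambda^*$, where $\{a_\lambda\}$ and $\{a_\lambda^*\}$ are dual bases. Subscripts on elements will indicate the tensor factors in which they are placed.

\begin{defin}[{\cite[Definition 3.4]{LS:conf}}]
The CDGA $F(A,S)$ is generated over $A^{\otimes S}$ by elements $g_{ij}=(-1)^mg_{ji}$ of degree $m-1$, for $i\neq j$ in $S$. The differential is $dg_{ij}=\Delta_{ij}$ and the relations are
\[
g_{ij}^2=0,\qquad (a_i-a_j)g_{ij}=0\quad(a\in A),\qquad g_{ij}g_{jl}+g_{jl}g_{li}+g_{li}g_{ij}=0 .
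\]
We put $F(A,k)=F(A,\ul k)$.
\end{defin}

We consider two families of algebras in parallel:
\begin{itemize}
\item the \emph{algebraic family}, where $B=A$ and $F(S)=F(A,S)$;
\item the \emph{geometric family}, where $B=C^*(M)$, $F(S)=C^*(F(M,S))$, and $\int$ is evaluation on the fundamental class.
\end{itemize}
In both cases $F(S)$ is an $E_\infty$-algebra under $B^{\otimes S}$, functorially for injections of finite sets. For an edge $e\subset S$ let $F_e\in\DD(S)$ be the extension of $F(e)$. Multiplication gives a map of monoids
\[
\rho\colon\FF(S):=\bigotimes_{e\subset S}F_e\longrightarrow F(S).
\]
For $i<n$ put $W_{in}=F_{1n}\vee\dots\vee F_{in}$. It maps canonically to $F_{1n}\otimes\dots\otimes F_{in}$.

\begin{prop}\label{P:axioms}
Both families have the following properties.
\begin{itemize}
\item[(i)] In $\DD(\ul2)$ there is an exact triangle
\[
U\xrightarrow{\ \delta\ }\one\xrightarrow{\ \eta\ }F_{12}\xrightarrow{\ \partial\ }V .
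\]
The transposition preserves $\partial$ up to sign, and $(\id\otimes\int)\delta$ is an isomorphism of $B$-modules.
\item[(ii)] The product $F(\ul{n-1})\otimes W_{n-1,n}\to F(\ul n)$ is an isomorphism.
\item[(iii)] Let $e,e',e''$ be the three edges of $\ul3$, and let $f\colon\ul3\to\ul3/e$. The monoid $f^*F(\ul3/e)$ receives monoid maps from $E_e$, $F_{e'}$ and $F_{e''}$, the last two being induced by the bijections $e',e''\to\ul3/e$. Define
\[
\res_e\colon\FF(\ul3)\longrightarrow s^{1-m}f^*F(\ul3/e)
\]
as $\partial$ on the factor $F_e$, followed by the product of these three maps. Then $\res_e$ factors through $\rho$.
\end{itemize}
\end{prop}

\begin{proof}
Consider first the algebraic family. Over any field the Arnold algebra has a basis formed by the monomials $g_{i_1j_1}\cdots g_{i_lj_l}$ with $i_t<j_t$ and $j_1<\dots<j_l$ \cite{Cohen}. It is graded by partitions of the set of indices. Hence each of these monomials contributes to $F(A,n)$ a tensor product of copies of $A$, one for each connected component of its graph. It follows that
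\[
F(A,n)=\bigl(F(A,n-1)\otimes_\Bk A\bigr)\oplus\bigoplus_{i<n}F(A,n-1)\,g_{in}.
\]
This gives (i), with $\delta$ the multiplication by $\Delta$ up to sign. Together with \eqref{E:proj} it gives (ii).

For (iii) take $e=\{1,2\}$, and let $P\subset F(A,3)$ be the subalgebra generated by $A^{\otimes3}$, $g_{13}$ and $g_{23}$. The Arnold relation shows that $g_{12}g_{13}\equiv g_{12}g_{23}$ modulo $P$. So $F(A,3)/P$ is the $P$-module $g_{12}F(A,2)$, on which $g_{13}$ and $g_{23}$ both act as the generator of $F(A,2)$. The quotient map is the required factorization.

Consider now the geometric family. Let $\Delta_e\subset M^S$ be the partial diagonal of an edge $e$. For an open set $Y\subset M^S$, the Thom isomorphism gives an exact triangle of $C^*(Y)$-modules
\begin{equation}\label{E:gysin}
C^*(Y)\to C^*(Y\smallsetminus\Delta_e)\to s^{1-m}C^*(Y\cap\Delta_e).
\end{equation}
It is natural in $Y$, since it comes from the identification of the local cohomology sheaf along $\Delta_e$ with a shifted constant sheaf. Taking $Y=M^2$ proves (i), because the slant product of the diagonal class with $[M]$ is $\pm1$.

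For (ii) take $Y=F(M,n-1)\times M$. The closed subsets $Y\cap\Delta_{in}$ are disjoint copies of $F(M,n-1)$. The map in (ii) is a map of $C^*(Y)$-modules under $C^*(Y)$. On the cones it induces, up to a shift, the sum of the maps $C^*(Y)\otimes E_{in}\to C^*(Y\cap\Delta_{in})$. These are isomorphisms by \eqref{E:proj}.

For (iii) take $Y=M^3\smallsetminus(\Delta_{e'}\cup\Delta_{e''})$, so that $Y\smallsetminus\Delta_e=F(M,3)$ and $Y\cap\Delta_e=F(M,\ul3/e)$. The second map of \eqref{E:gysin} is $C^*(Y)$-linear and compatible with $\partial$. Its composite with $\rho$ is therefore $\res_e$.
\end{proof}

\begin{lemma}\label{L:duality}
Let $n\notin S$, $i\in S$ and $X,Y\in\DD(S)$. The map $y\mapsto y\otimes\delta$ is a bijection from $[X,Y]$, computed in $\DD(S)$, to $[X\otimes U_{in},Y]$, computed in $\DD(S\cup\{n\})$. In particular $[U,\one]=\Bk\delta$ and $[V,\one]=0$.
\end{lemma}

\begin{proof}
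Let $\iota$ be the inclusion of $S$. By Poincar\'e duality, $\iota_!Y=Y\otimes_\Bk B$ is isomorphic to the coinduced module $s^{-m}\Hom_\Bk(B,Y)$. So composition with $\id\otimes\int$ is a bijection $[Z,\iota_!Y]\to[\iota^*Z,s^{-m}Y]$ for every $Z$. For $Z=X\otimes U_{in}$ it sends $y\otimes\delta$ to the tensor product of $y$ with the isomorphism of Proposition \ref{P:axioms}(i). For the last assertion take $S=\ul1$, $Y=\one$, and $X=\one$ or $s\one$.
\end{proof}

\section{Coherent Poincar\'e duality models}\label{S:coherent}

Let $\Alg$ be the symmetric monoidal $\infty$-category of differential graded algebras (DGAs). Let $h_2\Alg$ be the symmetric monoidal $2$-category obtained by replacing its mapping spaces by their fundamental groupoids. An $E_\infty$-algebra is a commutative algebra object of $\Alg$, hence of $h_2\Alg$.

The Hochschild complex $\HH(B)=B\otimes^L_{B\otimes B^\op}B$, graded cohomologically, depends only on the DGA $B$. When $B$ is an $E_\infty$-algebra, multiplication defines a map $c\colon\HH(B)\to B$.

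\begin{defin}\label{D:coherent}
A \emph{coherent model} of $M$ is a Poincar\'e duality CDGA $A$, together with an equivalence $\theta\colon A\to C^*(M)$ of commutative algebra objects of $h_2\Alg$, such that $\theta$ commutes with the maps $c\colon H^m(\HH(-))\to H^m(-)$.
\end{defin}

So $\theta$ is a weak equivalence of DGAs which commutes with the multiplications up to a homotopy of DGA maps. This homotopy is compatible, up to homotopy, with the unit, associativity and commutativity constraints. The condition on $c$ is used only in Section \ref{S:trace}.

Any equivalence of $E_\infty$-algebras has these properties. In characteristic zero, therefore, every Poincar\'e duality CDGA weakly equivalent to $A_{PL}(M)$ is a coherent model.

\begin{lemma}\label{L:Theta}
For a coherent model, the exact equivalences
\[
\Theta\colon\DD_A(S)\to\DD_{C^*(M)}(S)
\]
induced by $\theta^{\otimes S}$ are symmetric monoidal. They commute with all the functors $f_!$ and $f^*$, by monoidal natural isomorphisms compatible with composition. In particular they identify the monoids $E_e$.
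\end{lemma}

\begin{proof}
Send a DGA to its derived category, and a morphism to extension of scalars. With the external tensor product, this is a lax symmetric monoidal functor from $\Alg$ to the $2$-category of categories, functors and natural isomorphisms. On $E_\infty$-algebras it yields the relative tensor product \cite[\S4.8.5]{Lurie}. Since the target is a $2$-category, the functor factors through $h_2\Alg$.

The tensor product is the coproduct of commutative algebra objects. So the $\theta^{\otimes S}$ form an equivalence of functors from finite sets to commutative algebras in $h_2\Alg$. This proves the assertions on $\otimes$ and $f_!$. Those on $f^*$ follow by passing to adjoints.
\end{proof}

For a bijection $f$, the natural isomorphism in the lemma is the one given by permuting the factors of $\theta^{\otimes S}$.

\begin{thm}\label{T:existence}
Suppose that $H^*(M)$ is $r$-connected with $r\geq1$, and that $p=0$ or $rp>m$. Then $M$ has a coherent model.
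\end{thm}

We use the main theorem of \cite{LS:PD}: \emph{over a field of any characteristic, a CDGA whose cohomology is a $1$-connected Poincar\'e duality algebra is weakly equivalent, as a CDGA, to a Poincar\'e duality CDGA.} This settles the case $p=0$. Assume now that $rp>m$, and put
\[
w=(r+1)p-1\geq m .
\]

Let $\Fil$ be the $\infty$-category of filtered complexes $X_0\to X_1\to\cdots$ with its usual tensor product. We call the index the \emph{weight}. Let $\Fil_w$ be the analogous category of finite sequences $X_0\to\dots\to X_w$. Restriction $\Fil\to\Fil_w$ is symmetric monoidal and preserves colimits.

A complex $X$ with cohomology in non-negative degrees has the canonical filtration $(\tau X)_q=\tau^{\leq q}X$. The functor $\tau$ is fully faithful, and it is symmetric monoidal because $\Bk$ is a field. We denote its composite with the restriction to $\Fil_w$ by $\tau_w$.

\begin{lemma}\label{L:faithful}
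Let $B$ and $B'$ be DGAs such that $H(B)$ is $r$-connected and $H(B')$ lies in degrees $0,\dots,m$. Then the map of spaces of algebra morphisms
\[
\Map(B,B')\to\Map(\tau_wB,\tau_wB')
\]
induces an equivalence of fundamental groupoids.
\end{lemma}

\begin{proof}
Give $H(B)$ a strictly unital minimal $A_\infty$-structure modelling $B$, and let $Q$ be the cobar construction on its bar construction. This DGA is free on generators $[x_1|\cdots|x_l]$ with $\deg x_i\geq r+1$. Give such a generator the weight $q=\sum\deg x_i$. Its degree is $q-l+1$.

The differential does not raise the weight, and the associated graded algebra is the cobar-bar resolution of the algebra $H(B)$. So $Q$ is a cellular model of $\tau B$. Let $Q'\subset Q$ be generated by the generators of weight at most $w$. The map in the statement is then the restriction $\Map(Q,\tau B')\to\Map(Q',\tau B')$.

Since $l\leq q/(r+1)$, a generator of weight $q>w$ has degree $n\geq rp+1\geq m+2$. The obstruction to extending a map over it lies in $H^{n+1}(\tau^{\leq q}B')=0$. The space of extensions has homotopy groups $\pi_i=H^{n-i}(\tau^{\leq q}B')$, which vanish for $i\leq1$. So the fibres of the restriction are non-empty and simply-connected.
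\end{proof}

\begin{lemma}\label{L:strict}
There is a CDGA $A'$ with cohomology $H^*(M)$ such that $\tau_wA'$ and $\tau_wC^*(M)$ are equivalent as $E_\infty$-algebras in $\Fil_w$.
\end{lemma}

\begin{proof}
We construct filtered CDGAs $\Bk=L(0)\subset\dots\subset L(w)=L$, and compatible $E_\infty$-maps $L(q)\to\tau_wC^*(M)$ in $\Fil_w$ which are equivalences in weights at most $q$. The algebra $L(q)$ is obtained from $L(q-1)$ by freely adjoining generators of weight $q$, whose degrees $n$ satisfy
\begin{equation}\label{E:range}
\frac{rq}{r+1}+1\leq n\leq q .
\end{equation}
These inequalities force $q\geq r+1$, so a product of $p$ generators has weight greater than $w$. Strict and homotopy symmetric powers of order less than $p$ agree. Hence, in $\Fil_w$, adjoining such generators is also a cell attachment of $E_\infty$-algebras.

Suppose that $L(q-1)$ has been constructed. The cone of $L(q-1)_q\to\tau^{\leq q}C^*(M)$ is equivalent to the cone of
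\[
\gr_qL(q-1)\to s^{-q}H^q(M).
\]
The source is spanned by products of at least two generators, so it lies in degrees between $rq/(r+1)+2$ and $q$. The target vanishes if $q\leq r$. Thus the cohomology of the cone lies in the range \eqref{E:range}. Attaching one generator for each element of a basis of this cohomology gives $L(q)$.

For $q>w$, the complex $\gr_qL$ lies in degrees at least $rp+2$. So $H^n(L)=H^n(L_w)=H^n(M)$ for $n\leq m$. Let $A'$ be the quotient of $L$ by the ideal spanned by $L^{>m}$ and a complement of the cocycles in $L^m$. Then $H(A')=H^*(M)$.

The subcomplex $L_q$ lies in degrees at most $q$, so it maps into $\tau^{\leq q}A'$. For $q\leq w$ this map is a quasi-isomorphism, both cohomologies being $H^{\leq q}(M)$. Hence $L\to\tau_wA'$ is an equivalence in $\Fil_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:existence}]
By \cite{LS:PD} we can replace $A'$ by a Poincar\'e duality CDGA $A$. The commutative algebra structures on $A$ and $C^*(M)$ in $h_2\Alg$, and the morphisms between them, involve only the fundamental groupoids of the spaces $\Map(B^{\otimes j},B')$ with $B,B'\in\{A,C^*(M)\}$. By Lemma \ref{L:faithful}, $\tau_w$ induces an equivalence on each of these. So the equivalence $\tau_wA\simeq\tau_wC^*(M)$ and its inverse lift, and we obtain $\theta$.

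Let $B$ be $A$ or $C^*(M)$. The map $\HH(\tau B)_w\to(\tau B)_w=B$ depends only on the $E_\infty$-algebra $\tau_wB$, so it is preserved by $\theta$. The complex $\gr_q\HH(\tau B)$ is the part of internal degree $q$ of the normalized Hochschild complex of $H(B)$. For $q>w$ it lies in degrees at least $rq/(r+1)\geq rp>m$. Hence $H^m(\HH(\tau B)_w)\to H^m(\HH(B))$ is onto, and $\theta$ commutes with $c$ in degree $m$.
\end{proof}

\begin{rmk}\label{R:R}
Suppose that $H^1(M)=0$, and let $C$ be the simplicial cochain algebra of an ordered triangulation of $M$. Then $\theta$ is represented by quasi-isomorphisms of DGAs $A\leftquism R\quism C$, where $R$ is finite dimensional, $R^0=\Bk$ and $R^1=0$. Indeed, the cobar-bar model $Q$ of $C$ is of finite type and is generated in degrees at least $2$. It maps to $A$ and to $C$, which vanish above degree $m$. So we may divide it by the acyclic ideal spanned by $Q^{>m+1}$ and a complement of the cocycles in $Q^{m+1}$.
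\end{rmk}

\section{A presentation in the derived category}\label{S:presentation}

No connectivity hypothesis is needed in this section. Until Theorem \ref{T:extension}, $F$ is either of the two families.

Put $\WW=\bigotimes_{n=2}^kW_{n-1,n}$, and let $\nu\colon\WW\to\FF(\ul k)$ be the canonical map. By Proposition \ref{P:axioms}(ii) and induction, $\rho\nu$ is an isomorphism. In particular $\rho$ is a split epimorphism.

For three indices $j<i<n$, \eqref{E:wedge} gives an exact triangle
\[
F_{ji}\otimes(F_{jn}\vee F_{in})\xrightarrow{\ \nu\ }F_{ji}\otimes F_{jn}\otimes F_{in}\xrightarrow{\id\otimes\partial\otimes\partial}F_{ji}\otimes V_{jn}\otimes V_{in},
\]
which is split by $\rho$. So there is a unique morphism
\[
\alpha_{jin}\colon V_{jn}\otimes V_{in}\to F_{ji}\otimes F_{jn}\otimes F_{in}
\]
in $\DD(\{j,i,n\})$ such that
\begin{equation}\label{E:arnold}
\rho\,\alpha_{jin}=0,\qquad(\id\otimes\partial\otimes\partial)\,\alpha_{jin}=\eta\otimes\id .
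\end{equation}
We call it the \emph{Arnold relator}, and we also regard it as a morphism to $\FF(\ul k)$.

\begin{prop}\label{P:presentation}
A map of monoids $\psi\colon\FF(\ul k)\to Q$ which vanishes on all the Arnold relators factors uniquely through $\rho$. The resulting map $F(\ul k)\to Q$ is a map of monoids.
\end{prop}

\begin{proof}
Let $\Psi=(\rho,\psi)\colon\FF(\ul k)\to F(\ul k)\times Q$. This is a map of monoids. Consider objects $X$ equipped with a morphism $x\colon X\to\FF(\ul k)$. A tensor product of two of them is another one, through the product of $\FF(\ul k)$. Write $X\preceq Y$ if $\Psi x$ factors through $\Psi y$. This relation is transitive and is compatible with tensor products.

Fix $2\leq i<n$ and put $T=\FF(\ul{n-1})$. We claim that
\begin{equation}\label{E:rewrite}
T\otimes W_{i-1,n}\otimes F_{in}\preceq T\otimes W_{in}.
\end{equation}
By \eqref{E:wedge} there is an exact triangle
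\[
T\otimes W_{in}\longrightarrow T\otimes W_{i-1,n}\otimes F_{in}\xrightarrow{\ q\ }\bigoplus_{j<i}T\otimes V_{jn}\otimes V_{in}.
\]
Define a map $\sigma$ in the direction opposite to $q$ as follows. On the $j$-th summand apply $\id\otimes\alpha_{jin}$, then multiply $F_{ji}$ into $T$ and include $F_{jn}$ in $W_{i-1,n}$. The second equation of \eqref{E:arnold} gives $q\sigma=\id$. Hence $\id-\sigma q$ factors through $T\otimes W_{in}$. Moreover $\Psi$ vanishes on $\sigma$, because it is multiplicative and vanishes on the relators. This proves \eqref{E:rewrite}.

Applying \eqref{E:rewrite} for $i=2,\dots,n-1$ gives $\FF(\ul n)\preceq\FF(\ul{n-1})\otimes W_{n-1,n}$. Induction on $n$ then gives $\FF(\ul k)\preceq\WW$. That is, there is a morphism $t$ with $\rho=\rho\nu t$ and $\psi=\psi\nu t$. Thus
\[
\psi=\psi\nu(\rho\nu)^{-1}\rho .
\]
The factorization is unique and multiplicative because $\rho$ and $\rho\otimes\rho$ are split epimorphisms.
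\end{proof}

The next lemma shows that the relators can be recognized without knowing $F(\ul3)$.

\begin{lemma}\label{L:residues}
A morphism $x\colon V_{13}\otimes V_{23}\to\FF(\ul3)$ satisfies $\rho x=0$ if and only if $\res_{13}x=0$ and $\res_{23}x=0$.
\end{lemma}

\begin{proof}
Necessity follows from Proposition \ref{P:axioms}(iii). Conversely suppose that both residues vanish, and put $z=(\rho\nu)^{-1}\rho x$. This is a morphism to $F_{12}\otimes(F_{13}\vee F_{23})$. Since $\rho\nu z=\rho x$, Proposition \ref{P:axioms}(iii) gives $\res_{i3}\nu z=0$ for $i=1,2$.

The composite $\res_{i3}\nu$ is the projection to $F_{12}\otimes V_{i3}$ followed by the isomorphism \eqref{E:proj}. So the exact triangle
\[
F_{12}\to F_{12}\otimes(F_{13}\vee F_{23})\to F_{12}\otimes(V_{13}\oplus V_{23})
\]
shows that $z$ comes from a morphism $z'\colon V_{13}\otimes V_{23}\to F_{12}$.

The source of $z'$ is isomorphic to $s^{2-m}E_{12}\otimes U_{13}$. By Lemma \ref{L:duality}, $z'$ factors through $\id\otimes\delta\colon F_{12}\otimes U_{13}\to F_{12}$. The composite $U_{13}\to\one\to F_{13}$ is zero. Hence $z=0$, and so $\rho x=0$.
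\end{proof}

\begin{thm}\label{T:extension}
Let $A$ be a coherent model of $M$. Suppose that
\[
\phi\colon\Theta F(A,2)\to C^*(F(M,2))
\]
is an isomorphism of monoids which commutes with the transposition, and with $\partial$ up to a non-zero scalar. Then $\phi$ extends uniquely to isomorphisms of monoids $\phi_S\colon\Theta F(A,S)\to C^*(F(M,S))$ which are natural for injections of finite sets.
\end{thm}

\begin{proof}
By Lemma \ref{L:Theta}, tensor products of copies of $\phi$ identify the monoids $\FF(S)$ of the two families, naturally for injections. They identify the maps $\res_e$ up to non-zero scalars, since these are defined using only $F(\ul2)$, $\partial$, $\otimes$, $f_!$ and $f^*$.

By Lemma \ref{L:residues}, the map $\rho$ of each family vanishes on the Arnold relators of the other. By Proposition \ref{P:presentation}, each of the two maps $\rho$ factors through the other by a map of monoids. As both are split epimorphisms, the two factorizations are inverse to each other. Uniqueness and naturality can be checked after composing with $\rho$, where they are clear.
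\end{proof}

\section{The Euler characteristic as a trace}\label{S:trace}

In this section $m$ is odd, $H^1(M)=0$, and $A$ is a coherent model of $M$. Thus $\chi(M)=0$ and $H^{m-1}(M)=0$.

By a \emph{short complex} we mean a pair of module maps $X\to Y\to Z$ together with a null-homotopy of their composite. It determines a map from the cone of $X\to Y$ to $Z$. For each family we turn $U\xrightarrow{\delta}\one\to E$ into a short complex, and so obtain a morphism $\epsilon\colon F_{12}\to E$.

In the algebraic family the composite is strictly zero, because multiplication sends $\Delta$ to $\chi(M)$ times the top class. The zero homotopy gives a short complex $\calS_A$.

In the geometric family, choose a neighbourhood $T$ of the diagonal $\Delta_{12}\subset M^2$ which deformation retracts onto it, and represent $E$ by $C^*(T)$. By excision the composite $U\to E$ is the $C^*(T)$-linear map
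\[
C^*(T,T\smallsetminus\Delta_{12})\to C^*(T).
\]
Its source is free on the Thom class, and the Euler class vanishes. So it has a $C^*(T)$-linear null-homotopy. This is unique up to homotopy because $H^{m-1}(M)=0$. We call it the \emph{local} null-homotopy. It gives a short complex $\calS_M$.

\begin{lemma}\label{L:leibniz}
In both families, $(\epsilon,\partial)\colon F_{12}\to E\oplus V$ is a map of monoids to the square-zero extension of $E$ by $V$.
\end{lemma}

\begin{proof}
In the algebraic family it is the CDGA map $F(A,2)\to A\oplus Ag_{12}$ which multiplies the two factors of $A\otimes A$. In the geometric family it is the restriction to $C^*(T\smallsetminus\Delta_{12})$. This algebra is free over $C^*(T)$ on $1$ and a class $u$ of degree $m-1$. Its product in the derived category is therefore determined by $u^2$, which lies in $H^{2m-2}(M)\oplus H^{m-1}(M)u=0$.
\end{proof}

\begin{prop}\label{P:trace}
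There is an equivalence of short complexes $\Theta\calS_A\simeq\calS_M$ whose three components are non-zero multiples of the identifications given by Lemma \ref{L:Theta}.
\end{prop}

We prove this by comparing both sides with a construction which depends only on a DGA. Let $K$ be an ordered triangulation of $M$, which will be taken sufficiently fine. Let $C=C^*(K)$, and let $A\leftquism R\quism C$ be as in Remark \ref{R:R}.

For an $E_\infty$-algebra $B$, the equivalence $B^\op\simeq B$ turns $B\otimes B$-modules into bimodules, and $E$ into the diagonal bimodule $B$. For $B=A$ or $C^*(M)$, it turns the $B$-linear duality map $1\mapsto\int$ into an equivalence of bimodules
\[
\pi\colon B\to s^{-m}\#B,
\]
which is adjoint to $\int\circ\,c\colon\HH(B)\to s^{-m}\Bk$. Restricting to $R$, we obtain functors $\Psi_A$ and $\Psi_M$ with values in $R$-bimodules. Using $\pi$, we regard $s^m\Psi_A\calS_A$ and $s^m\Psi_M\calS_M$ as short complexes with ends $R$ and $\#R$. Call two such short complexes \emph{similar} if there is an equivalence between them which is homotopic to a non-zero scalar at each end.

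Let $P$ be a finite dimensional left $R$-module of Euler characteristic zero, and let $\str$ denote the supertrace. The action of $R$ and the map $\varphi\mapsto(a\mapsto\str(\varphi\circ a))$ are bimodule maps
\[
\Tr(P)\colon\qquad R\longrightarrow\End_\Bk(P)\longrightarrow\#R .
\]
Their composite is zero, because $R^0=\Bk$ and $\chi(P)=0$. We equip $\Tr(P)$ with the zero homotopy.

\begin{lemma}\label{L:invariance}
If $P\to P'$ is a quasi-isomorphism of such modules, then $\Tr(P)$ and $\Tr(P')$ are similar.
\end{lemma}

\begin{proof}
Using the mapping cylinder, we may assume that $P\subset P'$, with acyclic quotient $P''$. The bimodule of endomorphisms of $P'$ which preserve $P$ maps quasi-isomorphically to $\End(P')$ and to $\End(P)\oplus\End(P'')$. Both maps are compatible with actions and traces. So $\Tr(P')$ is similar to the short complex obtained from $\Tr(P)$ by adding to its homotopy the Toda bracket $\beta$ of
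\[
R\to\End(P'')\to\#R ,
\]
whose middle term is acyclic. This bracket lies in $[sR,\#R]=\#H^1(\HH(R))$, and we must show that it vanishes.

Choose a $\Bk$-linear contraction $h$ of $P''$ with $h^2=0$. By the perturbation lemma, the Hochschild cochain
\[
[a_1|\cdots|a_n]\mapsto\pm\,ha_1h\cdots a_nh
\]
is a null-homotopy of $R\to\End(P'')$. Since $R^1=0$, the normalized Hochschild complex is spanned in degree $1$ by the elements $1\otimes[a]$ with $a\in R^2$. On such an element $\beta$ takes the value $\pm\str(hah)=\pm\str(ah^2)=0$.
\end{proof}

\begin{lemma}\label{L:local}
The short complex $s^m\Psi_A\calS_A$ is similar to $\Tr(A)$. If $K$ is fine enough, then $s^m\Psi_M\calS_M$ is similar to $\Tr(C)$.
\end{lemma}

\begin{proof}
For $B=A$ or $C$, consider the bimodule quasi-isomorphism
\[
\lambda\colon B\otimes B\to s^{-m}\End(B),\qquad \lambda(x\otimes y)(z)=\pm\,x\textstyle\int yz .
\]
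Its composite with the trace map sends $1\otimes1$ to $\int$. For $B=A$ this composite is multiplication followed by $\pi$, and $\lambda(\Delta)=\pm\id$. This proves the first assertion. We prove the second in three steps.

\emph{Step 1: a strict description of the local structure.} Put $D=C\otimes C^\op$. For a subcomplex $N$ of the cell complex $K\times K$, let $D(N)$ be the quotient of $D$ by the ideal spanned by the $\sigma\otimes\sigma'$ with $\sigma\times\sigma'\not\subset N$. Here a simplex stands for its dual cochain.

The DGA $D(N)$ is the homotopy limit of the algebras $C^*(\sigma)\otimes C^*(\sigma')^\op$ over the cells of $N$. The bimodule $C$ is the homotopy limit of the $C^*(\sigma)$. All the terms of these diagrams are equivalent to $\Bk$ through their units. So the diagrams are identified in only one way with those obtained from the $E_\infty$-algebras of singular cochains. Consequently $D\to D(N)$ represents $C^*(M^2)\to C^*(N)$. If $N$ contains all the cells $\sigma\times\sigma$, then the left and right actions of $D(N)$ on $C$ represent the actions of $C^*(N)$ on $C^*(M)$ by restriction to the diagonal.

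Let $N$ be the largest subcomplex contained in $T$. For fine $K$ it contains every cell which meets the diagonal. The cells missing the diagonal form a subcomplex $L$, which is a deformation retract of $M^2\small set\Delta_{12}$ \cite{Hu}. So $U$ is represented by the ideal $\ker(D\to D(L))$, spanned by the $\sigma\otimes\sigma'$ with $\sigma\cap\sigma'\neq\emptyset$. This is a $D(N)$-module, and its $C^*(T)$-module structure is obtained by restriction along $C^*(T)\to C^*(N)$.

The composite of $\lambda$ with the trace map factors through the $D(N)$-linear map $D(N)\to s^{-m}\#C$ sending $1$ to $\int$. Precomposing this with $C^*(T)\to D(N)$ gives $\pi$. Therefore $s^m\Psi_M\calS_M$ is represented by
\begin{equation}\label{E:SM}
s^mU\xrightarrow{\ \lambda\ }\End(C)\longrightarrow\#C ,
\end{equation}
equipped with any $C^*(T)$-linear null-homotopy of the composite, which is $D(N)$-linear.

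\emph{Step 2: replacing the Thom class by the identity.} Let $I\subset\End(C)$ be the sub-bimodule annihilated by $\ker(D\to D(N))$. It is a $D(N)$-module containing $\lambda(U)$ and the left multiplications by $C$. The trace map $I\to\#C$ is $D(N)$-linear. Fix a metric on $M$. There is an $\ell>0$ such that, for all fine enough $K$, every operator which moves supports by less than $\ell$ lies in $I$.

Let $u\in U$ be a Thom cocycle, scaled so that $\lambda(u)(1)=1$. The transpose of $\lambda(u)$ is an augmentation preserving chain map which moves simplices by at most a fixed multiple of the mesh. In a compact polyhedron, small cycles bound small chains. So induction over the skeleta gives a chain homotopy from this map to the identity, which for fine $K$ moves supports by less than $\ell$.

Hence $\lambda(u)$ and $\id$ are cohomologous in $I$. Now $s^mU$ and $C$ are free $C^*(T)$-modules on $u$ and $1$, so they are equivalent as $C^*(T)$-modules over $I$, by the Thom isomorphism. Thus \eqref{E:SM} may be replaced by
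\[
C\longrightarrow\End(C)\longrightarrow\#C ,
\]
again with any $C^*(T)$-linear null-homotopy of the composite.

\emph{Step 3: restricting the homotopy to $R$.} The composite $C\to\#C$ sends $1$ to the $0$-chain $\sum_\sigma(-1)^{\dim\sigma}\min\sigma$. As $\chi(M)=0$, this is a linear combination of boundaries $v-v'$ of $1$-simplices $\gamma$ of $K$. For each $\gamma$, the bimodule map $C\to\#C$ sending $1$ to $v-v'$ factors as
\[
C\to C^*(\gamma)\to\#C^*(\gamma)\to\#C .
\]
The middle map is zero in cohomology and is linear over $D(\gamma\times\gamma)\simeq\Bk$. So it is null-homotopic over that algebra, which is a quotient of $D(N)$. The corresponding linear combination of these null-homotopies is $D(N)$-linear. Hence it represents the local null-homotopy.

Since $R^0=\Bk$ and $R^1=0$, the map $R\to C^*(\gamma)$ factors through the augmentation $R\to\Bk$. After restriction to $R$, the homotopy attached to $\gamma$ is therefore induced by a $\Bk$-linear null-homotopy of the zero map
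\[
\Bk\to C^*(\gamma)\to\#C^*(\gamma)\to\Bk .
\]
Any such null-homotopy is trivial, for degree reasons. We thus obtain $\Tr(C)$ with its zero homotopy.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:trace}]
The functors $\Psi_M\Theta$ and $\Psi_A$ are restrictions along equivalences of DGAs which differ only in the second tensor factor. So $\Psi_M\Theta\simeq\Psi_A(-)\otimes^L_RZ$ for some $R$-bimodule $Z$. Evaluating at $E$, and using the identifications of $\Psi_AE$ and $\Psi_ME$ with $R$, gives an equivalence $Z\simeq R$. We obtain an equivalence of functors $\Psi_M\Theta\simeq\Psi_A$ compatible with those identifications.

The two maps $\pi\colon R\to s^{-m}\#R$ are classified by the two functionals $\int\circ\,c$ on $H^m(\HH(R))$. By Definition \ref{D:coherent} they agree up to a non-zero scalar.

By Lemmas \ref{L:invariance} and \ref{L:local}, both $s^m\Psi_A\calS_A$ and $s^m\Psi_M\calS_M$ are similar to $\Tr(R)$. This gives an equivalence $\Theta\calS_A\simeq\calS_M$ which is a scalar at both ends. It is a scalar in the middle because $[\one,\one]=\Bk$.
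\end{proof}

\section{Models for configuration spaces}\label{S:main}

We can now state and prove the main result. Recall that $\Bk$ is a field of characteristic $p\neq2$, and that $M$ is a closed connected oriented triangulable manifold of dimension $m\geq2$.

\begin{thm}\label{T:main}
Suppose that $H^*(M;\Bk)$ is $r$-connected with $r\geq1$, and that $p=0$ or $rp>m$. Then $M$ has a coherent model. For any coherent model $A$, represented by $A\leftquism R\quism C^*(M)$, the following statements hold for all $k$.
\begin{itemize}
\item[(1)] There is an isomorphism of monoids $F(A,k)\cong C^*(F(M,k))$ in the derived category of $R^{\otimes k}$-modules. These isomorphisms are natural for all injections $\ul k\to\ul l$.
\item[(2)] There is an isomorphism $H(F(A,k))\cong H^*(F(M,k);\Bk)$ of graded algebras over $H^*(M;\Bk)^{\otimes k}$. It is $\Sigma_k$-equivariant and commutes with the maps induced by forgetting points.
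\item[(3)] For a subgroup $G\subset\Sigma_k$, the $G$-$R^{\otimes k}$-DG-modules $F(A,k)$ and $C^*(F(M,k))$ are weakly equivalent if and only if $|G|$ is invertible in $\Bk$.
\end{itemize}
\end{thm}

Existence is Theorem \ref{T:existence}. In view of Theorem \ref{T:extension}, the remaining work concerns two points. We use $\Theta$ to identify the two categories $\DD(\ul2)$, and we write $F=F(A,2)$ and $F'=C^*(F(M,2))$. Primes refer to the geometric family.

\begin{lemma}\label{L:phi}
There is a unique isomorphism $\phi\colon F\to F'$ which commutes with $\eta$, and with $\partial$ up to a non-zero scalar. It commutes with the transposition. If $m$ is odd, then $\epsilon'\phi=\epsilon$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:duality}, $\delta'$ is a non-zero multiple of $\delta$. Passing to cones gives $\phi$.

For uniqueness, let $\kappa$ be an automorphism of $F$ with $\kappa\eta=\eta$ and $\partial\kappa=b\,\partial$ for a scalar $b$. Since $[s\one,V]=H^{-1}(V)=0$, an endomorphism of $V$ is determined by its composite with $\partial$. Completing $(\id,\kappa)$ to a morphism of triangles therefore shows that $b\delta=\delta$, so $b=1$. Write $\kappa-\id=\zeta\partial$ with $\zeta\colon V\to F$. Then $\partial\zeta\partial=0$, so $\partial\zeta=0$. Hence $\zeta$ comes from $[V,\one]=0$, and $\kappa=\id$.

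Uniqueness and Proposition \ref{P:axioms}(i) give the equivariance. If $m$ is odd, Proposition \ref{P:trace} gives an isomorphism of cones which commutes with $\eta$, $\partial$ and $\epsilon$ up to non-zero scalars. After rescaling it is $\phi$. The scalar for $\epsilon$ is then $1$, as one sees by composing with $\eta$.
\end{proof}

\begin{lemma}\label{L:bottom}
A morphism $\xi\colon V\otimes V\to F$ which induces zero on $H^{2m-2}$ is zero.
\end{lemma}

\begin{proof}
We work over $R\otimes R$, with $R$ as in Remark \ref{R:R}. Since $R^0=\Bk$ and $R^1=0$, the module $E$ has a semifree resolution with one generator in degree $0$ and all the others in positive degrees. So $V\otimes V$ has a resolution with one generator $v\otimes v$ in degree $2m-2$ and all the others in higher degrees.

By Lefschetz duality, $H^{2m-i}(F)\cong H_i(M^2,\Delta_{12})$, which vanishes for $i\leq1$. So $F$ has a model which is zero above degree $2m-2$. Represent $\xi$ by a map between these two models. If $\xi(v\otimes v)=dz$, then the module map sending $v\otimes v$ to $z$ and the other generators to zero is a null-homotopy.
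\end{proof}

\begin{lemma}\label{L:mult}
The isomorphism $\phi$ is a map of monoids.
\end{lemma}

\begin{proof}
Identify $F'$ with $F$ through $\phi$, and let $\mu$ and $\mu'$ be the two products. They have the same unit. So $\mu-\mu'=\zeta(\partial\otimes\id)$ for some $\zeta\colon V\otimes F\to F$. The map $\zeta(\id\otimes\eta)\colon V\to F$ vanishes after composing with $\partial$. It is therefore zero, because $[s\one,F]=0$. Hence
\begin{equation}\label{E:xi}
\mu-\mu'=\xi\,(\partial\otimes\partial)\qquad\text{for some }\xi\colon V\otimes V\to F .
\end{equation}

Suppose that $m$ is even. Both products are commutative, so we may replace $\xi$ in \eqref{E:xi} by its average under the symmetry of $V\otimes V$. This symmetry multiplies $v\otimes v$ by $(-1)^{m-1}=-1$. Thus $\xi$ vanishes on $H^{2m-2}$, and $\xi=0$ by Lemma \ref{L:bottom}.

Suppose that $m$ is odd. By Lemmas \ref{L:leibniz} and \ref{L:phi}, the same map $(\epsilon,\partial)$ is multiplicative for both products. So $\partial\mu=\partial\mu'$.

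The map $\partial\otimes\partial$ is a split epimorphism. Indeed, it is the composite $F\otimes F\to V\otimes F\to V\otimes V$. The fibre inclusion $F\to F\otimes F$ of the first map is split by $\mu$, and the fibre inclusion $V\to V\otimes F$ of the second is split by $\epsilon$. Hence \eqref{E:xi} gives $\partial\xi=0$, and $\xi=\eta y$ for some $y\colon V\otimes V\to\one$.

For $a\in H^2(M)$, the class $a\otimes1-1\otimes a$ acts on $V$ by the zero morphism. So it annihilates $y_0=y(v\otimes v)\in H^{2m-2}(M^2)$. Since $H^1(M)=0$, these classes span the kernel of the restriction $H^2(M^2)\to H^2(\Delta_{12})$. Therefore the Poincar\'e dual of $y_0$ comes from $H_2(\Delta_{12})$. This means that $y_0$ lies in the image of $\delta$, so $\eta y_0=0$. Again $\xi=0$ by Lemma \ref{L:bottom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Statement (1) follows from Lemmas \ref{L:phi} and \ref{L:mult} and Theorem \ref{T:extension}. Taking cohomology gives (2).

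For (3), suppose that $|G|$ is invertible. Choose a semifree resolution $P\to F(A,k)$ over the skew group algebra $R^{\otimes k}\rtimes G$. It is also semifree over $R^{\otimes k}$. So the isomorphism of (1) is represented by an $R^{\otimes k}$-linear chain map defined on $P$. The average of this map over $G$ is $R^{\otimes k}$-linear and strictly equivariant. By (2) it induces the same map in cohomology, so it is a quasi-isomorphism.

If $|G|$ is not invertible, then $G$ contains a subgroup $G'$ of order $p$. Since $F(A,k)^0=\Bk$, the trivial module is an equivariant direct summand of the complex $F(A,k)$. So the $G'$-hypercohomology of $F(A,k)$ is non-zero in every non-negative degree. The $G'$-hypercohomology of $C^*(F(M,k))$ is the cohomology of the manifold $F(M,k)/G'$, and it vanishes above degree $mk$. Hence there is no equivariant weak equivalence.
\end{proof}

\section{Examples and the hypothesis on the characteristic}\label{S:last}

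If a coherent model is formal as a CDGA, then $H^*(M;\Bk)$ is itself a coherent model. This happens for $\mathbb{CP}^n$, and for every $(n-1)$-connected closed $2n$-manifold with $n\geq2$. In both cases, choosing cocycles for the algebra generators defines a quasi-isomorphism $H(A)\to A$, because $A$ is one dimensional in degree $m$ and zero above it. So the algebra $F(H^*(M;\BF_p),k)$ computes the ring $H^*(F(M,k);\BF_p)$ and its $\Sigma_k$-action, for every $k$, in the following cases:
\begin{itemize}
\item $M=\mathbb{CP}^n$ and $p>2n$;
\item $M$ is a triangulable $(n-1)$-connected closed $2n$-manifold with $n\geq2$, for instance any smooth simply-connected closed $4$-manifold, and $p\geq5$.
\end{itemize}

Some lower bound on $p$ which grows linearly with $m$ is unavoidable. By a theorem of Kraines \cite{Kraines}, the $p$-fold restricted Massey power of a class $x\in H^3(X;\BF_p)$ is the single class $-\beta P^1x$, where $\beta$ is the Bockstein. In a CDGA this power vanishes, because an odd cocycle has square zero. Embed a finite $(2p+2)$-skeleton of $K(\mathbb Z,3)$ in $\mathbb R^{4p+6}$, and let $M$ be the boundary of a regular neighbourhood. This is a $2$-connected closed manifold of dimension $4p+5$ with $\beta P^1\neq0$ on $H^3(M;\BF_p)$. Its cochain algebra is not weakly equivalent to any CDGA, so there is no candidate for $A$. We have not determined the best possible linear bound.

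Finally, Theorem \ref{T:main}(3) shows that for $p\leq k$ the equivariance in (1) cannot be made strict. Whether the isomorphism in (1) lifts to an equivalence of DGAs for a given $k$ is a different question. It involves homotopies of unbounded order, and our method does not address it.

\end{document}
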